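# Circular proofs with bouncing threads are universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the expressive power of the bouncing thread criterion for circular proofs in linear logic with fixpoints. Every computable valid cut-free proof is the normal form of a circular proof satisfying the criterion. Such circular proofs represent all total computable functions, and they prove strictly more sequents than circular proofs with ordinary threads. Their validity problem is $\Pi^1_2$-complete, already without additives. We use these results to answer Enqvist's question whether bouncing thread proofs can be represented with ordinal variables. This is possible after cut elimination. It is impossible if circularity must be preserved, and also if cuts must be preserved, whatever countable language of annotations is used.

## 1. Introduction

The reading of circular proofs as recursive programs goes back to Santocanale and Fortier [San02, FS13]. Baelde, Doumane and Saurin extended it to $\mu\mathsf{MALL}$, multiplicative-additive linear logic with least and greatest fixpoints [BDS16]. There a derivation is accepted if each infinite branch carries a progressing thread of formulas. This condition is PSPACE-complete for circular derivations [NST19]. In its intuitionistic version it yields exactly the provably recursive functions of $\Pi^1_2\text{-}\mathsf{CA}_0$ [CD25]. Its weakness is that a cut on a cycle can interrupt the thread, so that many harmless programs are rejected.

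Two remedies concern us here. Baelde, Doumane, Kuperberg and Saurin [BDKS22] allow threads to *bounce* on axioms and cuts, and prove cut elimination for the resulting criterion. Enqvist [Enq26], building on work of Dam, Gurov and Sprenger [DG02, SD03], records progress in the formulas by means of *ordinal variables*. The main question he leaves open is whether every bouncing thread proof can be represented in his calculus. He also asks how much syntax for ordinals this would take, and whether the converse holds.

Little was known about what circular bouncing proofs can express. They have been used to interpret a reversible language containing the primitive recursive functions [CSV23]. In [BDKS22] their validity is shown to be undecidable in the multiplicative fragment, and decidable there once the *height* of threads is bounded.

We show that circularity is no restriction at all beyond computability. Every computable valid cut-free derivation is the normal form of a circular bouncing proof (Theorem 3.2). Thus the gap between circular and non-wellfounded provability found by Das, De and Saurin [DDS22] already separates the two circular systems.

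That construction relies on the way the criterion treats additive rules. A second construction does not. It produces every computable stream (Theorem 4.3) and shows that validity of circular derivations is $\Pi^1_2$-complete, even in the multiplicative fragment (Theorem 4.4). The latter result conflicts with the statement in [BDKS22] that every valid circular multiplicative proof is validated at some bounded height. Section 2.5 gives a small counterexample to that statement. Nothing here conflicts with their cut elimination theorem.

Section 5 answers Enqvist's questions. If one may pass to an infinite cut-free normal form, every bouncing proof in his language can be represented (Proposition 5.1). But some circular bouncing proofs are not even extensionally equivalent to a cyclic proof with ordinal variables (Theorem 5.2). Moreover, no countable language of annotations can represent all bouncing proofs while keeping their cuts (Theorem 5.3). Conversely, erasing ordinal variables need not give a bouncing proof (Proposition 5.4).

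Some of our tools are borrowed. The invariance of paths under cut reduction is the basic idea of the geometry of interaction [Gir89]. The coding of counter machines by piecewise linear maps is Conway's [Con72], and was applied to stream definitions in [EGH09]. Replacing contraction by a coinductive supply of copies follows the encoding of exponentials in [Bae12].

## 2. Proof systems

We begin by fixing the two validity conditions and a notation for derivations.

### 2.1. Formulas and derivations

Formulas of $\mu\mathsf{MALL}$ are built from literals and the units by $\otimes$, ⅋, $\oplus$, &, $\mu$ and $\nu$. Sequents consist of formula occurrences. The rules are those of MALL, including cut and the identity axiom for every formula, together with

$$\frac{\vdash\Gamma,A[\eta X.A/X]}{\vdash\Gamma,\eta X.A}\qquad(\eta\in\{\mu,\nu\}).$$

We often use two-sided notation. A hypothesis $A$ is an occurrence of $A^\perp$, and a left rule is the rule for the dual connective. In particular $\oplus_L$ is a &-rule.

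A *derivation* is a possibly infinite tree of rule instances. It is *circular* if it is the unfolding of a finite graph. It is *computable* if an algorithm returns the rule instance at each node, and *multiplicative* if it contains no additive connective or unit.

Cut reduction acts on *multicuts*, which are finite trees of adjacent cuts. A step merges a cut into a multicut, removes an axiom, reduces a cut whose two formulas are principal, or commutes a logical rule below a multicut. A derivation *normalises to* a cut-free derivation if some reduction sequence converges to it.

### 2.2. Bouncing threads

We present the criterion of [BDKS22] in its pushdown form. The auxiliary occurrences of a logical rule are labelled $\mathsf l$ or $\mathsf r$ for a left or right subformula, and $\mathsf i$ for an unfolding.

**Definition 2.1.** A *state* $(F,d,\sigma)$ consists of an occurrence $F$ in a particular sequent of a derivation, a direction $d\in\{\uparrow,\downarrow\}$, and a word $\sigma\in\{\mathsf l,\mathsf r,\mathsf i\}^*$. A *run* is a sequence of the following moves.

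1. A side formula moves in its direction to its copy in a premiss or in the conclusion. The word is unchanged.
2. At an axiom, $(F,\uparrow,\sigma)$ moves to $(F^\perp,\downarrow,\sigma)$. At a cut on $F$, the state $(F,\downarrow,\sigma)$ moves to $(F^\perp,\uparrow,\sigma)$ in the other premiss.
3. If $F$ is principal and $G$ is auxiliary with label $x$, then $(G,\downarrow,\sigma)$ moves to $(F,\downarrow,x\sigma)$, and $(F,\uparrow,x\sigma)$ moves to $(G,\uparrow,\sigma)$.
4. In the same situation, $(F,\uparrow,\varepsilon)$ moves to $(G,\uparrow,\varepsilon)$.

Moves of the fourth kind are *visible*, and the others are *silent*. We say that $F$ is *linked* to $G$ if there is a silent run from $(F,\downarrow,\varepsilon)$ to $(G,\uparrow,\varepsilon)$.

The word is the constraint stack of [BDKS22], and links correspond to their b-paths. A silent run remains one if it is *padded*, by appending a fixed suffix to all its words. It also remains one if it is *reversed*, by reading it backwards with the directions exchanged.

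**Definition 2.2.** A *thread* is a run that starts in a state $(F,\uparrow,\varepsilon)$ and has infinitely many visible moves. It is *valid* if the least formula, in the subformula order, that is principal in infinitely many of its visible moves is a $\nu$-formula. It *validates* an infinite branch if it is valid, starts on the branch, and makes all its visible moves along the branch. It is *straight* if it only moves up. Its *height* is the supremum of the lengths of its words.

A *slice* is obtained by keeping one premiss of each &-rule. It is *persistent* if no link in it joins the principal formula of a &-rule to that of a $\oplus$-rule choosing the other side. A derivation is *valid* if every infinite branch of every persistent slice is validated by a thread of that slice.

In two-sided notation, a valid thread is governed by a $\nu$ on the right or a $\mu$ on the left. Within a slice, a run has a choice only at its visible moves.

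Call a derivation *straight-valid* if every infinite branch is validated by a straight thread. This is the condition of [BDS16]. It implies validity, and for cut-free derivations the two coincide.

The examples in [Enq26] also permit visible moves off the branch. That only enlarges the class of valid derivations, so Theorems 5.2 and 5.3 hold for this reading too.

**Theorem 2.3** ([BDKS22]). *Every fair reduction sequence from a valid derivation converges to a valid cut-free derivation.*

Fairness means that no redex is left unreduced forever. We use this theorem only in Corollary 3.3 and Proposition 5.1.

### 2.3. Ordinal variables

Enqvist's calculus is intuitionistic. Its formulas are built from $\top,\wedge,\vee,\to$, bounded ordinal quantifiers, and fixpoints $\eta^\alpha X.B$, where $\alpha$ is an ordinal variable or $\infty$. The variable $X$ occurs strictly positively in $B$, and not under another binder.

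Sequents carry inequalities between ordinal terms. The rules $\mu_L$ and $\nu_R$ unfold $\eta^\alpha X.B$ to $B[\eta^bX.B/X]$ for a fresh $b<\alpha$. The rules $\mu_R$ and $\nu_L$ may use any $\beta<\alpha$, where $\infty<\infty$ is allowed. An *ordinal proof* is a derivation with an infinite descending chain of variables on each infinite branch. Its *erasure* is obtained by deleting the inequalities, annotations, quantifiers and quantifier rules.

To compare the systems, we read $\top,\wedge,\vee,\to$ as $1,\otimes,\oplus,\multimap$. A *linear derivation* is a $\mu\mathsf{MALL}$ derivation in the erased language with one succedent in every sequent. It is also a derivation of Enqvist's unannotated calculus, with $1_L$ read as weakening. Put

$$N=\mu X.\,1\oplus X,\qquad S=\nu X.\,(1\oplus1)\otimes X,\qquad Z=\nu X.X.$$

In ordinal proofs, omitted annotations are $\infty$. We need the following cases of Enqvist's computability theorem.

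**Theorem 2.4** ([Enq26]). *Under cut reduction, an ordinal proof of $N\vdash N$ computes a unique total function. An ordinal proof of $\vdash S$ computes a unique infinite stream of bits, each bit in finitely many steps.*

### 2.4. Term notation

We describe derivations by equations $f(p_1,\dots,p_n)=t$ in which every variable is used exactly once.

- Tuples and $\mathsf{fold}$ stand for the rules for $\otimes$ and fixpoints: left rules in the patterns $p_i$, right rules in terms.
- A variable is an axiom, and $\lambda$ is $\multimap_R$.
- The application $e(t)$ of a hypothesis $e$ is $\multimap_L$, with $t$ and an axiom as premisses. In $\mathsf{let}\ p=e(t)\ \mathsf{in}\ t'$ the second premiss instead matches $p$ and continues with $t'$. Any other $\mathsf{let}$ is a cut.
- A call $g(t_1,\dots,t_n)$ is a copy of the derivation $g$, with a cut for each argument that is not a variable.

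Finitely many equations describe a circular derivation. For any $\Gamma$, repeating $\nu_R$ forever gives a straight-valid circular derivation of $\Gamma\vdash Z$. We call it $\mathsf{sink}$ and use it to dispose of hypotheses.

### 2.5. Example: a thread of unbounded height

Let $T=\nu X.(Z\multimap Z)\otimes X$. Define derivations of $\vdash T$ and $T\vdash Z$ by

$$\mathsf{ids}=\mathsf{fold}\langle\lambda z.z,\mathsf{ids}\rangle,\qquad \mathsf{run}(\mathsf{fold}\langle e,t\rangle)=e(\mathsf{fold}\ \mathsf{run}(t)).$$

The derivation $\mathsf{run}(\mathsf{ids})$ is circular and multiplicative. Its branch through $\mathsf{ids}$ has a valid straight thread.

For the other infinite branch, start at the succedent of iteration $n$ of $\mathsf{run}$. The run bounces on the axiom of the application of $e$, and descends to the root cut with the word $(\mathsf{ir})^n\mathsf{ilr}$. It climbs to the corresponding $\lambda z.z$ and returns with $(\mathsf{ir})^n\mathsf{ill}$. It then arrives with the empty word at the argument of $e$, where it visibly unfolds $Z$ and enters iteration $n+1$. So the derivation is valid.

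Any thread validating this branch must unfold $Z$ on the right, and from then on its moves are forced. Hence no thread of bounded height validates the branch. The point is that a detour which descends below its starting point is not determined by a position in the finite graph.

## 3. From computable proofs to circular proofs

This section shows that a circular derivation can act as an interpreter for an infinite one. Persistence forces the interpreter to run correctly, and bouncing lets threads pass through its memory.

### 3.1. Stack programs

Fix a finite alphabet $\Sigma$ and a formula $P_c$, the *payload*, for each $c\in\Sigma$. Let

$$K=\mu X.\ 1\oplus\bigoplus_{c\in\Sigma}(P_c\otimes X).$$

Let $a_c\in\{\mathsf l,\mathsf r\}^*$ be the position of the summand for $c$. Right rules and axioms give finite derivations $\mathsf{nil}$ of $\vdash K$ and $\mathsf{cons}_c$ of $P_c,K\vdash K$. We call these *constructors*.

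A *stack program* is a circular derivation assembled from the blocks below, read upwards. Between blocks, certain hypotheses $K$ are designated as *stacks*, and all other occurrences are *loose*. The end sequent has no stacks.

- **New.** A cut with $\mathsf{nil}$ creates a stack.
- **Push.** A cut with $\mathsf{cons}_c$ replaces a stack and a loose hypothesis $P_c$ by a stack.
- **Pop.** Left rules decompose a stack. In one premiss the stack disappears. For each $c$ there is a premiss with a loose $P_c$ and the remaining stack.
- **Rule.** A logical rule or an axiom is applied to loose occurrences.
- **Fail.** A cut with $\vdash1$ followed by $1_L$ is repeated forever.

Some letters are designated as *plain*. Their payload is $1$, which is created by a cut with $\vdash 1$ before a push and removed by $1_L$ after a pop.

Along a path of blocks from the root, we record the contents of the stacks in the obvious way. The path is *honest* if at each pop it takes the premiss that agrees with this record.

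**Lemma 3.1.** *In a persistent slice of a stack program, every path of blocks is honest. If an entry is pushed with payload occurrence $F$ on such a path and later popped with payload occurrence $F'$, then the slice contains a silent run from $(F,\uparrow,\varepsilon)$ to $(F',\uparrow,\varepsilon)$.*

*Proof.* On an honest path each stack determines a list of constructors: those that pushed its current entries, followed by the $\mathsf{nil}$ that created it. We show by induction along the path that

- the stack is linked to the succedent of the first constructor, and
- the hypothesis $K$ of each $\mathsf{cons}$ in the list is linked to the succedent of the next constructor.

All runs will use only the path and the constructors cut into it, so they lie in the slice.

After New or Push, the first link simply crosses the cut. The hypothesis $K$ of a new $\mathsf{cons}$ descends to the old stack and continues along its link. A stack that is a side formula keeps its link.

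Consider an honest pop of $c$. The remaining stack descends to the old one with the word $\mathsf i a_c\mathsf r$. The padded link carries this word to $\mathsf{cons}_c$, where it is consumed. The run bounces to the hypothesis $K$ of that constructor, and follows its link to the next constructor. This completes the induction.

The same argument with $\mathsf i a_c\mathsf l$ gives a silent run from $(F',\downarrow,\varepsilon)$ to $(F,\downarrow,\varepsilon)$. Its reversal is the run claimed.

Finally, suppose that a path in the slice has a first dishonest pop. Let $a$ be the longest common prefix of the positions of the chosen summand and the correct summand. The principal formula of the &-rule at $a$ descends to the stack with the word $\mathsf ia$. The padded link carries it into the first constructor. There it arrives, with the empty word, at a $\oplus$-rule choosing the other side. This contradicts persistence. ∎

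Cut reduction also follows honest paths. A *configuration* is a multicut of the subderivation at a node of an honest path with the lists of constructors for its stacks, including the proofs of their plain payloads. Its conclusion consists of the loose occurrences and the other stored payloads.

New and Push lead to the next configuration by merging cuts. Pop does so by finitely many principal and axiom steps. A logical rule on a loose occurrence commutes below the multicut and leaves a configuration above each premiss.

### 3.2. The interpreter

With plain letters, stack programs can simulate any Turing machine. Moving an entry from one stack to another is a pop followed by a push. Using auxiliary stacks, a program can therefore rearrange entries with arbitrary payloads in any way it has computed.

**Theorem 3.2.** *From an algorithm for a valid cut-free derivation $\pi$, one can compute a valid circular derivation that normalises to $\pi$.*

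*Proof.* All formulas of $\pi$ belong to the finite closure $\Phi$ of its end sequent under components and unfolding. Let $\Sigma$ consist of enough plain letters, together with a letter for each $A\in\Phi$ with payload $A^\perp$. Thus pushing that letter stores an occurrence of $A$.

The program has a distinguished node with two stacks and no loose occurrence. Whenever an honest path reaches it, one stack holds the address $v$ of a node of $\pi$, and the other holds the sequent at $v$. The program first establishes this for the root. It then repeats the following round.

1. Compute the rule instance at $v$.
2. Extract the principal occurrence, or both occurrences of an axiom. For each premiss prepare one stack of side formulas and one holding $v$. The premisses of a &-rule share one such pair, and for the rule for $\top$ the side formulas remain stored. Remove all other stacks by popping them to the end.
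3. Apply the rule to the extracted occurrences. For $\otimes$, send each pair of stacks to its premiss.
4. In each premiss, store the auxiliary occurrences, update $v$, and return to the distinguished node.

Since $\Phi$ is finite, there are finitely many forms of step 3, and the finite control chooses between them. We fill every case of a pop that cannot arise on an honest path with Fail. This defines a stack program.

Every round terminates on an honest path. So the configuration for $v$ reduces in finitely many steps to the rule of $\pi$ at $v$, applied to the configurations for its premisses. Proceeding level by level gives a reduction sequence converging to $\pi$.

For validity, let $\beta$ be an infinite branch of a persistent slice. The side premisses of all cuts are finite, so $\beta$ is a path of blocks. It is honest by Lemma 3.1. Hence it completes infinitely many rounds, and these trace an infinite branch of $\pi$. Take a valid straight thread on that branch, starting at a principal occurrence.

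We reproduce each of its visible moves in step 3 of the corresponding round. Between two such moves, the occurrence is pushed and popped finitely many times, and is otherwise a loose side formula on $\beta$. Lemma 3.1 bridges each period of storage by a silent run. The resulting thread has the same visible formulas as the original one, and makes all its visible moves along $\beta$. So it validates $\beta$. ∎

### 3.3. Provability and representable functions

**Corollary 3.3.** *A sequent has a valid circular derivation if and only if it has a computable valid cut-free derivation. The set of these sequents is $\Pi^0_1$-hard. In particular, some of them have no straight-valid circular derivation.*

*Proof.* One direction is Theorem 3.2. For the other, apply Theorem 2.3 to a computable fair sequence. The limit is computable because a rule below all cuts never changes.

For hardness we use a version of the counter machine encodings of [LMSS92, DDS22]. Given a deterministic two-counter machine, take an atom for each state and atoms $c_1,c_2$. Write $c^*=\mu Y.1\oplus(c\otimes Y)$. Let $R$ be $\nu X$ applied to the sum of the following formulas:

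- $p\otimes(c_j\multimap(q\multimap X))$, if state $p$ increments counter $j$ and goes to $q$;
- $p\otimes(c_j\otimes(q\multimap X))$ and $p\otimes(c_{3-j}^*\mathbin{\&}(q'\multimap X))$, if $p$ decrements counter $j$ and goes to $q$ when it can, and otherwise goes to $q'$.

In a cut-free derivation of $p,c_1^m,c_2^n\vdash R$, every sequent has at most one compound formula. A sequent of literals must be an axiom, and a multiset of atoms derives $c^*$ exactly when it consists of copies of $c$. So the derivation must follow the run from $(p,m,n)$.

If the machine halts, no such derivation exists. Otherwise the run gives a computable one, which is validated by the thread through $R$. This proves hardness. The last claim follows because straight-valid circular provability is recursively enumerable. ∎

For functions on natural numbers we can stay within linear derivations, and no thread needs to bounce.

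**Proposition 3.4.** *Every total computable $f:\mathbb N\to\mathbb N$ is computed by a valid circular linear derivation of $N\vdash N$. The validating threads can be taken straight.*

*Proof.* Use a stack program with only plain letters. It first decomposes the loose hypothesis $N$, pushing one letter for each successor. On reaching zero it computes the value of $f$ in unary and removes its work stacks. It then pops the result, applying the right rules for a successor at each letter and those for zero at the end.

The only infinite honest path stays in the first phase. The straight thread through the hypothesis $N$ validates it. By Lemma 3.1 there is nothing else to check. ∎

## 4. Computation without case distinctions

The derivations of Section 3 are valid because the criterion ignores slices that are not persistent. We now show that threads alone can carry out arbitrary computations.

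### 4.1. A supply of proofs

A *machine* has finitely many states and counters, with the counters initially zero. At each step it reads one input bit. It then changes its state and changes each counter by at most one, according to the bit, the state, and which counters are zero. Counters never become negative. We write $q(w)$ for the state after reading $w\in\{0,1\}^*$. Such machines can perform any computation [Min67].

Define

$$\mathsf{Tr}\,A=\nu X.\,A\otimes(X\otimes X),\qquad \mathsf{Str}\,A=\nu X.\,Z\otimes(A\otimes X).$$

We write $\mathsf{node}(a,t_0,t_1)$ for $\mathsf{fold}\langle a,\langle t_0,t_1\rangle\rangle$, and $a::s$ for $\mathsf{fold}\langle z,\langle a,s\rangle\rangle$. In a pattern, this $z$ is a new variable. In a term it is a call to $\mathsf{sink}$, and the first such call receives all variables of the equation that are otherwise unused.

**Lemma 4.1.** *Regard some subderivations of a derivation as leaves. Reduction steps outside these leaves that involve no additive rule do not change which states in the end sequent and the leaves are joined by silent runs.*

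*Proof.* These steps neither copy nor erase the designated leaves. Merging, commutation and axiom steps only add or remove moves of the first two kinds. In a principal step, a run crossing the reduced cut comes down from an auxiliary occurrence, gains a letter, crosses, and loses the same letter. After the step, it crosses the new cut between the same auxiliary occurrences. ∎

**Proposition 4.2.** *Suppose we are given a machine, a formula $E$, and a straight-valid circular derivation $c_q$ of $\vdash E$ for each state $q$. One can construct a straight-valid circular derivation $\mathsf{supply}$ of $\vdash\mathsf{Tr}(E\otimes Z)$, with no additive rule outside copies of the $c_q$, that has the following property.*

*Let $\sigma_w$ be the word addressing the $E$-component at node $w$ of the tree. In every slice, the run that enters the end formula with $\sigma_w$ silently reaches the end formula of a copy of $c_{q(w)}$, going up with the empty word.*

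*If the $c_q$ are linear, or multiplicative, then so is $\mathsf{supply}$.*

*Proof.* Choose distinct primes for the states and counters, and let $D$ be their product. Code the state $q$ with counter values $k_j$ by $p_q\prod_jp_j^{k_j}$. Let $n_0$ be the initial code.

The residue $i$ of a code modulo $D$ determines its state and its zero counters. So a step on input $b$ multiplies the code by a positive rational $r_{b,i}$, whose denominator divides both $D$ and $i$. Let $e_i$ be the derivation $c_q$ for the state determined by $i$. If $i$ is not the residue of a code, put $r_{b,i}=1$ and let $e_i$ be any $c_q$. The step function extends to

$$g_b(Dm+i)=\alpha_{b,i}m+\beta_{b,i}\qquad(0\le i<D),$$

where $\alpha_{b,i}=r_{b,i}D$ and $\beta_{b,i}=r_{b,i}i$ are integers with $0\le\beta_{b,i}<\alpha_{b,i}$.

Call an element of $\mathsf{Str}\,E$ a *row*, and define

$$\begin{aligned}
\mathsf{row}&=e_0::\dots::e_{D-1}::\mathsf{row},\\
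\mathsf{rows}&=\mathsf{row}::\mathsf{rows},\\
\mathsf{pick}_b(u_0,\dots,u_{D-1})&=u_0[\beta_{b,0}]::\dots::u_{D-1}[\beta_{b,D-1}]::\mathsf{pick}_b(u'_0,\dots,u'_{D-1}),\\
\mathsf{step}_b(u_0::\dots::u_{D-1}::m)&=\mathsf{pick}_b(u_0,\dots,u_{D-1})::\mathsf{step}_b(m).
\end{aligned}$$

In the third equation, $u_i$ abbreviates a pattern exposing the entries $u_i[0],\dots,u_i[\alpha_{b,i}-1]$ and the remainder $u_i'$. If every row of $m$ has $n$-th entry $h(n)$, then every row of $\mathsf{step}_b(m)$ has $n$-th entry $h(g_b(n))$.

Let $C=\mathsf{Str}(\mathsf{Str}\,E)\multimap E\otimes Z$. Let $\mathsf{first}:C$ return entry $n_0$ of the first row, paired with $\mathsf{sink}$ applied to everything else. Define

$$\begin{aligned}
\mathsf{start}&=\mathsf{node}(\mathsf{first},\mathsf{start},\mathsf{start}),\\
\mathsf{next}_b(\mathsf{node}(k,t_0,t_1))&=\mathsf{node}(\lambda m.\,k(\mathsf{step}_b(m)),\ \mathsf{next}_b(t_0),\ \mathsf{next}_b(t_1)),\\
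\mathsf{grow}(\mathsf{node}(k,t_0,t_1))&=\mathsf{node}(k(\mathsf{rows}),\ \mathsf{grow}(\mathsf{next}_0(t_0)),\ \mathsf{grow}(\mathsf{next}_1(t_1))).
\end{aligned}$$

Here $\mathsf{start}$ and the arguments of $\mathsf{next}_b$ and $\mathsf{grow}$ have type $\mathsf{Tr}\,C$. Put $\mathsf{supply}=\mathsf{grow}(\mathsf{start})$.

An infinite branch eventually stays in $\mathsf{sink}$, in some $c_q$, or in one of the displayed definitions. In each definition, the succedent leads straight to each recursive call through an unfolding of its outermost $\nu$. So $\mathsf{supply}$ is straight-valid.

Each definition produces a constructor after inspecting finitely many constructors of its arguments. Cut reduction therefore evaluates any finite composite of them to any finite depth, without entering the $c_q$. By induction on $w=b_1\dots b_t$, the call of $\mathsf{grow}$ at $w$ receives a tree whose labels all evaluate as

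$$\lambda m.\ \mathsf{first}(\mathsf{step}_{b_1}(\dots\mathsf{step}_{b_t}(m)\dots)).$$

Applied to $\mathsf{rows}$, this has $E$-component $e_i$, where $i$ is the residue of $g_{b_t}(\dots g_{b_1}(n_0)\dots)$. That component is $c_{q(w)}$.

Thus finitely many steps turn $\mathsf{supply}$ into a derivation in which right rules lead along $\sigma_w$ to a copy of $c_{q(w)}$. The required run exists there, and Lemma 4.1 transfers it back to $\mathsf{supply}$. It meets no additive rule, so it lies in every slice. ∎

Suppose that $\mathsf{supply}$ is cut against a derivation that decomposes the tree by patterns. The hypothesis $e:E$ obtained at node $w$ descends to this cut with the word $\sigma_w$. Hence **$e$ is linked to a copy of $c_{q(w)}$**. By padding and reversal, a run that goes down at $e$ with a word $\tau$ enters that copy with $\tau$. If it leaves the copy with $\tau'$, it comes back up at $e$ with $\tau'$.

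### 4.2. Computable streams

**Theorem 4.3.** *Every computable stream of bits is computed by a circular linear derivation of $\vdash S$ in which every infinite branch of every slice, persistent or not, is validated.*

*Proof.* Let $E=S\multimap S$, and let $\mathsf{drop}$ be the finite proof of $1\oplus1\vdash1$. Define

$$\mathsf{id}=\lambda s.s,\qquad \mathsf{tl}=\lambda\,\mathsf{fold}\langle d,s\rangle.\ \mathsf{let}\ \langle\rangle=\mathsf{drop}(d)\ \mathsf{in}\ s.$$

Take a machine that ignores its input, keeps track of the parity of time, and computes the given bits $x_0,x_1,\dots$ in turn. After finding $x_j$, it passes once through a special state, at a time congruent to $x_j$ modulo 2. Let $c_q$ be $\mathsf{id}$ for special states and $\mathsf{tl}$ for all others. For $b\in\{0,1\}$ define

$$\mathsf{out}_b(\mathsf{node}(\langle e,z'\rangle,t_0,t_1),z)=e\big(\mathsf{fold}\langle b,\ \mathsf{out}_{1-b}(t_0,\mathsf{sink}(z,z',t_1))\rangle\big).$$

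Our derivation is $\mathsf{out}_0(\mathsf{supply},\mathsf{sink}())$. Iteration $n$ offers the bit $n\bmod2$. This bit is kept if $q(0^n)$ is special, and is deleted otherwise. So the derivation computes $x_0x_1\dots$.

Only the branch through all the calls of $\mathsf{out}$ lacks a valid straight thread. Start at the succedent of iteration $n$ with the empty word. The run bounces on the axiom of the application, goes down at $e$ with the word $\mathsf r$, and enters $c_{q(0^n)}$. There are two cases.

- If this is $\mathsf{id}$, the run returns with $\mathsf l$. It reaches the argument of $e$ with the empty word, and makes the visible moves $\mathsf i,\mathsf r$ along the branch.
- If this is $\mathsf{tl}$, the run returns with $\mathsf{lir}$, without entering $\mathsf{drop}$. It passes the same two rules silently.

In both cases it reaches the succedent of iteration $n+1$ with the empty word. The first case occurs infinitely often, so this is a thread that validates the branch in every slice. ∎

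### 4.3. The complexity of validity

**Theorem 4.4.** *Validity of circular derivations is $\Pi^1_2$-complete. The same holds for circular multiplicative derivations.*

*Proof.* Definition 2.2 has the form "for all slices and branches there is a thread", with an arithmetical matrix. This gives the upper bound.

By the Kleene normal form, every $\Pi^1_2$ set can be written as

$$\{n:\text{ for all }x\in2^\omega\text{, the tree }T_{n,x}\text{ has an infinite path}\}.$$

Here $T_{n,x}\subseteq\omega^{<\omega}$, and $s\in T_{n,x}$ is decidable from $n$, $s$ and the first $|s|$ bits of $x$. Given $n$, we construct a multiplicative derivation whose branches choose $x$ and whose threads choose paths in $T_{n,x}$.

**The derivation.** Put

$$\begin{gathered}
V=\mu X.\nu Y.(X\otimes X)\otimes(Y\otimes Y),\qquad U=\nu Y.(V\otimes V)\otimes(Y\otimes Y),\\
O=\mu X.X,\qquad L=\nu X.U\otimes X,\qquad G=\mu X.X\otimes X,\\
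Q=O\otimes L\otimes L\otimes L,\qquad E=Q\multimap Q\otimes Q.
\end{gathered}$$

Repeating $\mu_L$ gives a straight-valid derivation $\mathsf{absurd}$ of $O,\Gamma\vdash A$, for any $\Gamma$ and $A$.

Call a value of type $U$ an *item*. Thus $Q$ contains three lists of items, which we number $0,1,2$. We write $u\cdot s$ for $\mathsf{fold}\langle u,s\rangle:L$. The pattern

$$\mathsf{split}(m,m',u,u')=\mathsf{fold}\langle\langle\mathsf{fold}\ m,\mathsf{fold}\ m'\rangle,\langle u,u'\rangle\rangle$$

decomposes an item into four *children*, which are again items. The children $m,m'$ are *marked*: they are reached by unfolding $V$. Define

$$\begin{aligned}
&\mathsf{main}\big(\mathsf{node}(\langle e,z\rangle,t_0,t_1),\ \langle o,\ \mathsf{split}(m,m',u,u')\cdot l_0,\ l_1,\ l_2\rangle\big)\\
&\quad=\mathsf{let}\ \langle y_0,y_1\rangle=e\langle\mathsf{absurd}(o,z),\ m\cdot m'\cdot u\cdot u'\cdot l_0,\ l_1,\ l_2\rangle\\
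&\qquad\ \mathsf{in}\ \mathsf{fold}\langle\mathsf{main}(t_0,y_0),\mathsf{main}(t_1,y_1)\rangle.
\end{aligned}$$

Our derivation is $\mathsf{main}(\mathsf{supply},\mathsf{absurd}(o))$, with end sequent $O\vdash G$. Each $c_q$ is one of the following *instructions* of type $E$.

- **Mark.** Of the four children keep only $m$ and $u$, with $m$ on top.
- **Copy.** Keep only $u'$ and $u$, with $u'$ on top.
- **Move$(j,k)$.** Keep only $u$, and then move the top item of list $j$ to list $k$.
- **Fork.** List 1 becomes list 0 of $y_0$, and list 2 becomes list 0 of $y_1$.
- **Trap.** The child $m$ heads list 0 of $y_0$, and $m'$ heads list 0 of $y_1$.

For the first three instructions, the resulting lists form $y_0$. In every case the unused pieces are passed, together with the hypothesis $O$, to one call of $\mathsf{absurd}$. A cut with this call provides all the components of $y_0,y_1$ left unspecified. So instructions are circular, multiplicative and straight-valid, and they never decompose an item.

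**The threads.** Branches that end in $\mathsf{supply}$ or $\mathsf{absurd}$ have valid straight threads. The others, the *main branches*, correspond to infinite input words for the machine.

Consider a run going up, with the empty word, at a child on a main branch. It enters the argument of $e$, bounces, and goes down at $e$ with the address of that item. If the instruction keeps the item, the run returns silently with its new address. This repeats until the item is split, at which point the run visibly chooses a child. If the item is discarded, sent off the branch or never split again, the run cannot validate the branch.

On a main branch no $\nu$ is unfolded on the right, and the only $\mu$ unfolded on the left is $V$. So any validating thread reaches a marked child, and behaves as just described from then on. Since $V$ is a subformula of $U$, we obtain:

> $(*)$ A main branch is validated if and only if there is an infinite sequence of items split along it, each a child of the previous one, of which infinitely many are marked.

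**The machine.** If the machine reads 1 in a state whose instruction is not Fork, it enters a permanent state with instruction Trap. Such branches are validated by $(*)$. On the remaining branches, the bits read in Fork states form a sequence $x$. During internal computations the instruction is Move$(0,0)$.

Fix a computable enumeration $s_0,s_1,\dots$ of $\omega^{<\omega}$ without repetition, with prefixes first. Note that $|s_j|\le j$. We use these sequences as names for items. Initially the top item of list 0 is named $s_0$, and an unmarked child inherits its parent's name unless we say otherwise.

At the start of round $j\ge1$, list 0 begins with items named $s_0,\dots,s_{j-1}$, in an order known to the machine. The round has two parts.

1. Copy each named item, move one version to list 1 and the other to list 2, and Fork. Now $j$ bits of $x$ are known.
2. Bring to the top of list 0 the item whose name is the immediate prefix of $s_j$. Apply Mark if $s_j\in T_{n,x}$, and Copy otherwise. Name the new top item $s_j$, and put back the items that were moved aside.

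All marked children other than those named in part 2 are discarded. Along a sequence of named descendants, the name either stays the same or is extended by one entry. An extension is marked exactly when the new name lies in $T_{n,x}$. So a sequence as in $(*)$ yields an infinite path in $T_{n,x}$.

Conversely, every name stays present through unmarked children, and each of its one-entry extensions is eventually created. So an infinite path yields a sequence as in $(*)$.

Every $x\in 2^\omega$ arises from a main branch. Hence the derivation is valid exactly when every $T_{n,x}$ has an infinite path. ∎

## 5. Comparison with ordinal variables

Enqvist leaves open what it should mean to represent a proof. We consider in turn representations up to normalisation, representations that preserve circularity, and representations that preserve cuts.

### 5.1. Representation after cut elimination

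**Proposition 5.1.** *Every valid linear derivation normalises to a derivation which, after finite expansions of its identity axioms, is the erasure of an ordinal proof.*

*Proof.* Take a valid normal form, by Theorem 2.3. It is linear: a multicut with $n$ single-succedent premisses has $n-1$ cuts, so its conclusion has one succedent.

Annotate it from the root, starting with $\infty$ everywhere. Use a fresh variable at each $\mu_L$ and $\nu_R$, and use $\infty$ at each $\mu_R$ and $\nu_L$. By the restrictions on the language, variables occur only in strictly positive positions outside other binders, on a $\mu$ in a hypothesis or on a $\nu$ in the succedent. So all logical rules are correctly annotated.

The two sides of an axiom may now differ in their annotations. Expanding the axiom through the connectives leaves identities and sequents of the forms

$$\mu^aX.B\vdash\mu^\infty X.B\qquad\text{and}\qquad\nu^\infty X.B\vdash\nu^aX.B.$$

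Each of these follows from an identity by unfolding the side annotated $a$ with a fresh $b<a$, and then the other side with $b$.

Fixpoints in this language do not interleave. So a valid straight thread eventually unfolds a single $\mu$ on the left or a single $\nu$ on the right. Its successive annotations form an infinite descending chain. ∎

### 5.2. Circular proofs

There are several ways to define cyclic proofs with ordinal variables. The next theorem covers every definition under which proofs can be checked effectively, such as those based on the decidable descent condition of [SD03].

**Theorem 5.2.** *Let $\mathcal C$ be a recursively enumerable set of algorithms for ordinal proofs.*

1. *Some valid circular linear derivation of $N\vdash N$ computes a function that eventually dominates every function computed by a proof in $\mathcal C$.*
2. *Some valid circular linear derivation of $\vdash S$ computes a stream that no proof in $\mathcal C$ computes.*

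*The first derivation needs only straight threads, and the second does not rely on persistence.*

*Proof.* We may assume that $\mathcal C$ contains proofs of both sequents. By Theorem 2.4, the functions $f_0,f_1,\dots$ and streams $x^0,x^1,\dots$ that its proofs compute are total and uniformly computable. Apply Proposition 3.4 to $f(n)=1+\max_{j\le n}f_j(n)$, and Theorem 4.3 to the stream with entries $1-x^n_n$. ∎

The proof uses only totality and enumerability. So the theorem also holds for any other effectively checkable discipline of total programs.

### 5.3. Preserving cuts

We now drop every effectiveness requirement on the representing proof, and ask only that it keep the last cut. Let $T=\nu X.(S\multimap S)\otimes X$.

**Theorem 5.3.** *Let $I$ be countable. For each $A\in I$, let $L_A$ and $R_A$ be sets of derivations of $\vdash T$ and $T\vdash S$ respectively. Suppose that $\mathsf{cut}(\rho,\pi)$ computes an infinite stream whenever $\rho\in L_A$ and $\pi\in R_A$. Then there is a valid linear derivation $\mathsf{cut}(\rho,\pi)$ such that $(\rho,\pi)$ lies in no $L_A\times R_A$.*

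*In particular, some valid linear derivation of $\vdash S$ is not the erasure of an ordinal proof of $\vdash S$.*

*Proof.* For $x\subseteq\mathbb N$, let $\rho_x$ be the stream whose $n$-th entry is $\mathsf{id}$ if $n\in x$, and $\mathsf{tl}$ otherwise. For $y\subseteq\mathbb N$, let $\pi_y(t)=p_0(t,\mathsf{sink}())$, where

$$p_n(\mathsf{fold}\langle e,t\rangle,z)=\begin{cases}e(\mathsf{fold}\langle0,p_{n+1}(t,z)\rangle)&\text{if }n\in y,\\ p_{n+1}(t,\mathsf{sink}(e,z))&\text{otherwise.}\end{cases}$$

If $x$ is infinite, the thread from the proof of Theorem 4.3 shows that $\mathsf{cut}(\rho_x,\pi_x)$ is valid. In $\mathsf{cut}(\rho_x,\pi_y)$, the constructor offered at each $n\in y\setminus x$ is consumed by $\mathsf{tl}$. So if $x\cap y$ is finite, only finitely many bits are produced.

Take uncountably many infinite subsets of $\mathbb N$ with pairwise finite intersections, for instance the sets of codes of the prefixes of each infinite binary word. Suppose that every pair $(\rho_x,\pi_x)$ from this family lies in some $L_A\times R_A$. Then two distinct sets $x,y$ share the same $A$. So $\mathsf{cut}(\rho_x,\pi_y)$ computes an infinite stream, which is a contradiction.

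For the last claim, let $I$ be the set of closed annotated formulas with erasure $T$. Let $L_A$ and $R_A$ be the erasures of the ordinal proofs of $\vdash A$ and $A\vdash S$. A cut of two ordinal proofs is an ordinal proof, and erasure does not affect the stream computed. So Theorem 2.4 gives the hypothesis. ∎

This answers the question of how much syntax for ordinals is needed. No countable amount suffices, as long as proofs are total and can be composed whenever their formulas match. The hypothesis is also unaffected if $L_A$ and $R_A$ are closed under observational equivalence, so it does not help to rewrite the two premisses separately.

### 5.4. The converse question

By Proposition 3.4 and Theorem 4.3, the functions and streams of computable ordinal proofs are all computed by circular bouncing proofs. At the level of derivations, however, the two criteria are incomparable.

**Proposition 5.4.** *Some ordinal proof has an erasure that is circular, linear and not valid.*

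*Proof.* Derive $Z^a\vdash Z^a$ by $\nu_R$ with a fresh $b<a$, then $\nu_L$ with $b$, and so on forever. Derive $\vdash Z^\alpha$ by $\nu_R$ with a fresh $a<\alpha$, followed by a cut of $\vdash Z^a$, derived in the same way, against the derivation of $Z^a\vdash Z^a$. Starting from $\alpha=\infty$, every infinite branch has a descending chain.

The erasure has no axioms, so all its threads are straight. On the branch through the first premisses of the cuts, every occurrence leaves the branch at the next cut. Hence no thread validates it. ∎

## 6. Conclusion

We have shown that circular proofs with bouncing threads have the full strength of computable non-wellfounded proofs, and that their validity is $\Pi^1_2$-complete. Ordinal variables can represent them after cut elimination, but cannot in general preserve their circularity or their cuts.

There are two independent sources of this strength. Persistence gives all total computable functions with threads of height zero. Unbounded height gives all computable streams without persistence. An effective version of the criterion therefore has to restrict both.

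Our results do not decide whether circular proofs under both restrictions, such as the multiplicative proofs of bounded height in [BDKS22], always have cyclic counterparts with ordinal variables. That is the natural remaining form of Enqvist's question.
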